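# Pairing instabilities and the unique stable SYK phase of Sp(N) tensor quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which tetrahedral Hamiltonians for a fermion in an irreducible rank-3 representation of $\mathrm{Sp}(N)$ have a stable SYK-like regime. We construct all such Hamiltonians and compute their large $N$ ladder kernel in every bilinear channel. All the models proposed by Carrozza and Pozsgay turn out to be unstable: in the symmetric and antisymmetric ones, a singlet pair operator has dimension $h\approx\frac12\pm1.07\,i$. Up to normalization, exactly one Hamiltonian is free of complex dimensions. It is built from a cyclic tensor, has $\mathrm{Sp}(N)\times\mathrm{SU}(2)$ symmetry, and has finite large $N$ susceptibilities at every temperature. For each of the others, a susceptibility diverges at a nonzero temperature, and zeros of the exact partition function approach the real axis.

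## 1 Introduction

Tensor models reproduce the large $N$ equations of the SYK model [2] without random couplings [3, 4], because their Feynman expansion is dominated by melon diagrams. The first examples had one symmetry group per index. It was later conjectured [5] and proved [6, 7] that a single $\mathrm O(N)$ suffices for irreducible tensors of rank 3. This has been extended to rank 5 [8], and a supersymmetric melonic model with $\mathrm{SU}(2)$ symmetry has also been found [9].

Carrozza and Pozsgay [1] obtained fermionic models with a single tensor by replacing $\mathrm O(N)$ with $\mathrm{Sp}(N)$. They treated the symmetric ($S$), antisymmetric traceless ($A$) and mixed traceless ($M$) representations. They computed the dimensions of the neutral singlet bilinears, and concluded that the strongly coupled regime resembles that of the complex SYK model.

A conformal solution can describe the strongly coupled regime only if it is stable. A bilinear of dimension $\frac12+is$ signals an instability [10, 11, 12]. The work closest to ours is that of Kim, Klebanov, Tarnopolsky and Zhao [11], who located such dimensions in a one-parameter family of two-flavor $\mathrm O(N)^3$ models. Pairing instabilities are also known in disordered models [13, 14]. To our knowledge, the charged and non-singlet channels of the symplectic models have not been examined.

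In this paper we call a model *stable* if no bilinear has a complex dimension at large $N$, and we establish the following.

1. The tetrahedral Hamiltonians in the representations $S$, $A$ and $M$ form real vector spaces of dimensions 5, 5 and 11. For each Hamiltonian we obtain the large $N$ spectrum of all bilinears.
2. None of the Hamiltonians of [1] is stable.
3. Up to normalization, there is exactly one stable Hamiltonian. With $\zeta=e^{2\pi i/3}$ and a traceless tensor obeying $\Gamma_{abc}=\zeta\,\Gamma_{bca}$, it is the antisymmetrically ordered form of
$$
H_*=\frac g2\,\epsilon_{aa'}\epsilon_{dd'}\,\Gamma^\dagger_{acb}\Gamma^\dagger_{a'c'b'}\Gamma_{dbc'}\Gamma_{d'b'c}\,. \tag{1}
$$
4. The static bilinear susceptibilities of $H_*$ are finite at all temperatures. In every other model, one of them diverges at a finite inverse temperature $\beta_c$.
5. In every unstable model, zeros of the exact partition function with a bilinear source accumulate on the segment $0\le\beta\le\beta_c$ at zero source.

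In items 1–4, as in [1], the limit $N\to\infty$ is taken order by order and the series is then summed. Item 5 concerns the Hamiltonians at finite $N$.

Section 2 constructs the models and section 3 derives their large $N$ spectrum. Section 4 contains the classification, and section 5 treats finite temperature. Technical estimates are collected in the Appendix.

## 2 Definition of the models

### 2.1 Fock space and pseudo-spin

Let $E=\mathbb C^D$, with $D=2N$ and invariant skew form $\epsilon$. We label the three index positions by a *color* $p\in\mathbb Z_3$. Let $W$ be the trivial, sign or two-dimensional real representation of $\mathcal S_3$, and set $d=\dim W$.

The representations $S$, $A$, $M$ can be realized as the space $V$ of traceless $W$-valued tensors that are invariant when $\mathcal S_3$ acts on the positions and on $W$ together. Its dimension is $n\simeq dD^3/6$. The orthogonal projector on $V$ is
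$$
P=\frac16\sum_{\pi\in\mathcal S_3}\pi\otimes\pi+\dots, \tag{2}
$$
where the omitted terms involve $\epsilon$ contractions and have coefficients $O(1/N)$ [1, App. B].

The form $\epsilon^{\otimes3}$ is skew. After contraction with it, a creation operator transforms like an annihilation operator, and the two form a doublet $(\uparrow,\downarrow)$ of a pseudo-spin $\mathrm{SU}(2)$, as in the Hubbard model [15]. This group is generated by the charge $\mathcal Q/2$, the pair operator
$$
\Delta\propto\epsilon_{aa'}\epsilon_{bb'}\epsilon_{cc'}\,\Gamma_{abc}\cdot\Gamma_{a'b'c'}\,,
$$
and $\Delta^\dagger$. Here $\Gamma$ is the $W$-valued annihilation operator and the dot is the scalar product of $W$.

The $2n$ fermionic operators span the real representation $\mathcal H=V\otimes\mathbb C^2$. In a real orthonormal basis they are Majorana operators, $\{\chi_A,\chi_B\}=\delta_{AB}$. We write $X^T$ for transposition with respect to the invariant bilinear forms. The generators of $\mathrm{Sp}(N)$ and the Pauli matrices $\sigma^i$ are then antisymmetric.

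### 2.2 Tetrahedral Hamiltonians

Color the edges $\{12,34\}$, $\{13,24\}$, $\{14,23\}$ of a tetrahedron by $0,1,2$. Let $\mathcal E\in(E^{\otimes3})^{\otimes4}$ be the product of six $\epsilon$'s, one for each edge $i<j$, each joining the indices that carry the color of that edge. We consider
$$
H=\frac1{4!}J_{ABCD}\chi_A\chi_B\chi_C\chi_D\,,\qquad J=D^{-3/2}P^{\otimes4}(\mathcal E\otimes t)\,,\qquad t\in(W\otimes\mathbb C^2)^{\otimes4}, \tag{3}
$$
with $t\neq0$ independent of $N$. Any other tetrahedral contraction differs by permutations of the indices of the four tensors. These can be transferred to $t$, so (3) is general.

A permutation $\pi\in\mathcal S_4$ induces a permutation $\bar\pi$ of the colors, and their joint action multiplies $\mathcal E$ by $\mathrm{sgn}\,\pi$. Hence the antisymmetric part of $J$ comes from the part of $t$ that is invariant under
$$
\rho(\pi)=\pi\circ\bar\pi^{\otimes4},
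$$
where $\pi$ permutes the four factors and $\bar\pi$ acts on $W$. We take $t$ to be invariant.

Hermiticity requires $t$ to be real. This means that it is fixed by complex conjugation in $W$ combined with the antilinear map $\uparrow\mapsto\downarrow$, $\downarrow\mapsto-\uparrow$. Normal ordering a charge-conserving $H$ changes it only by a constant and a term $O(N^{-1/2})\mathcal Q$.

For $S$ and $A$ we have $\bar\pi^{\otimes4}=1$, so $t$ is a symmetric tensor in $(\mathbb C^2)^{\otimes4}$. The Hamiltonians therefore form one multiplet of pseudo-spin 2. Let $|ij\rangle$ be the state with $\uparrow$ in the slots $i,j$ and $\downarrow$ elsewhere. The Hamiltonian of [1] is the neutral component $t\propto\sum_{i<j}|ij\rangle$.

This explains the singlet spectra found numerically in [1, section 5]. In both examples each charge occurs once, so the singlets form a single multiplet, of pseudo-spin $j=1$ and $j=7/2$ respectively. By the Wigner–Eckart theorem their energies are proportional to $\frac34\mathcal Q^2-j(j+1)$. Indeed, in units of $g/3$, the tabulated energies are $4-\frac32\mathcal Q^2$ and $\frac14(21-\mathcal Q^2)$.

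### 2.3 Mixed representation

Let $z$ be the action on $W$ of the exchange of colors 1 and 2. Choose a complex conjugate basis $|\pm\rangle$ such that $z|\pm\rangle=|\mp\rangle$ and the shift $p\mapsto p+1$ acts by $\zeta^{\mp1}$.

In $W^{\otimes4}$, let $|k\rangle$ have a single minus sign, in slot $k$, and let $|\bar k\rangle$ have a single plus sign there. For $p=0,1,2$, set $s_{kp}=1$ if $k\in\{1,p+2\}$ and $s_{kp}=-1$ otherwise. We define
$$
\begin{aligned}
\Omega_p&=\zeta^{-p}|{+}{+}{+}{+}\rangle+\zeta^{p}|{-}{-}{-}{-}\rangle\,,\\
B_p&=\sum_k\big(\zeta^p|k\rangle+\zeta^{-p}|\bar k\rangle\big)\,,\qquad
C_p=\sum_k s_{kp}\big(\zeta^p|k\rangle+\zeta^{-p}|\bar k\rangle\big)\,.
\end{aligned}
$$
Finally, $U_p$ is the sum of the sign string $(s_{kp})_k$ and its opposite. For example, $U_0=|{+}{+}{-}{-}\rangle+|{-}{-}{+}{+}\rangle$.

The neutral part of $t$ is $\sum_{i<j}w_{ij}\otimes|ij\rangle$. It is determined by $w_{12}$, which must be fixed by $\rho(12)$ and $\rho(34)$. These two maps have five orbits on the sign strings, so $w_{12}$ is a combination of $\Omega_0,B_0,C_0,U_0$ and $U_1+U_2$. Applying $\rho(234)$ gives
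$$
w_{1,p+2}=\alpha\,\Omega_p+\gamma B_p+i\nu\,C_p+R_p\,,\qquad R_p=xU_p+y(U_{p+1}+U_{p+2})\,. \tag{4}
$$
The vector $w$ of the complementary pair is obtained by $\nu\to-\nu$. Reality means that $\alpha,\gamma,\nu,x,y$ are real. The squared norm of the neutral part is $12(\alpha^2+4\gamma^2+4\nu^2+x^2+2y^2)$.

Each multiplet has one neutral component, so there are five multiplets.

- Pseudo-spin 2 requires all $w_{ij}$ to be equal. This gives one multiplet, whose $W$ factor is $e=(U_0+U_1+U_2)/\sqrt6$.
- The neutral component of a triplet is odd under the exchange of $\uparrow$ and $\downarrow$. This gives one triplet, with coefficient $\nu$.
- The remaining three are singlets, with $\nu=x+2y=0$.

The total dimension is $5+3+3=11$.

The tensor used in [1] is the component along the real unit vector $\xi$ with $z\xi=-\xi$. Its first coupling $g_1$ multiplies $\xi^{\otimes4}=\frac14(\Omega_0-B_0+\sum_pU_p)$. Its second coupling $g_2$ multiplies the term in which the first two indices of each tensor are exchanged. After symmetrization, this exchange multiplies $\Omega_0$ and $B_0$ by $-\frac12$. Up to a common factor, the family of [1] is therefore
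$$
\alpha=-\gamma=g_1-\tfrac12g_2\,,\qquad x=y=g_1+g_2\,,\qquad\nu=0\,. \tag{5}
$$
As a check, $\|t\|^2\propto32g_1^2+4g_1g_2+17g_2^2$, which matches the effective coupling computed in [1].

We denote by $t_*$ the singlet with only $\alpha\ne0$. It lies outside the family (5). The two terms of $\Omega_0$ are exchanged by $\rho(12)$, so they contribute equally to $H$. The $+$ component of the annihilation operator is a cyclic tensor, and the $-$ component is the same tensor with its last two indices exchanged. Writing the first term of $\Omega_0$ in this way gives (1).

## 3 Large N regime

### 3.1 Melonic dominance with bilinear insertions

A Feynman amplitude is the product of an $N$-independent time integral and an index contraction. Consider a connected vacuum graph with up to two matrices of bounded operator norm inserted on its lines. Appendix A shows that its index contraction is $O(n)$, and is $O(nN^{-1/2})$ unless the graph is melonic. Without insertions, melonic dominance is the result of [1, 6, 7]. We need the extension because our insertions are not invariant.

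By Schur's lemma, the invariant matrices on $\mathcal H$ are those of $\mathrm{End}\,\mathbb C^2$, and the symmetric ones among them are multiples of the identity. Hence $\frac1{3!}J_{ABCD}J_{A'BCD}=\mathcal J^2\delta_{AA'}$. Appendix B gives $\mathcal J^2\to\|t\|^2/(2\cdot6^4d)$.

All the models thus have the SYK propagator $G(\tau)\delta_{AB}$, with
$$
G^{-1}=\partial_\tau-\Sigma\,,\qquad\Sigma=\mathcal J^2G^3, \tag{6}
$$
and correlators of two bilinears are sums of ladders.

### 3.2 Rung operator

A matrix-valued variation of the propagator changes the melonic self-energy by $\delta\Sigma=\mathcal J^2G^2K(\delta G)$. The index part $K$ of a rung is defined by
$$
\overline{\mathrm{tr}}\,\big(X'^TK(X)\big)=3\,\frac{\langle J|X'\otimes X\otimes1\otimes1|J\rangle}{\langle J|J\rangle}\,, \tag{7}
$$
where $\overline{\mathrm{tr}}$ is the normalized trace. The operator $K$ is self-adjoint and commutes with transposition.

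Let $\mathcal Y$ be the commutant of $z$ in $\mathrm{End}(W\otimes\mathbb C^2)$. It is spanned by $1,\sigma^i$ for $S$ and $A$, and by $1,z,\sigma^i,z\sigma^i$ for $M$. Define a map $k$ on $\mathcal Y$ by
$$
\overline{\mathrm{tr}}\,\big(Y'^Tk(Y)\big)=\langle Y',Y\rangle_t:=\frac{\langle t|Y'\otimes Y\otimes1\otimes1|t\rangle}{\|t\|^2}\,. \tag{8}
$$
This form is symmetric by $\rho(12)$ invariance. Since $t$ is real, it vanishes when exactly one argument contains a Pauli matrix. So $k$ is also self-adjoint and commutes with transposition.

For $\theta\in\mathrm{End}\,E$, put $\iota(\theta\otimes Y)=P(\theta\otimes1\otimes1\otimes Y)P$. We show in Appendix B that, up to an operator of norm $O(1/N)$:

- on $\mathrm{Sp}(N)$ singlets, $K$ is the compression of $3k$ to $\mathrm{End}\,\mathbb C^2$;
- for traceless $\theta$, $K\,\iota(\theta\otimes Y)=\iota(\theta\otimes k(Y))$;
- $K$ vanishes on the orthogonal complement of these matrices.

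The second case covers the adjoint representation ($\theta^T=-\theta$) and the antisymmetric traceless one ($\theta^T=\theta$). The whole problem is thereby reduced to a matrix $k$ of size at most 8.

### 3.3 Conformal spectrum

Let $K(X)=cX$ with $X^T=\pm X$. Fermi statistics makes the variation $\delta G\propto X$ even in time if $X$ is antisymmetric, and odd if $X$ is symmetric. The time dependence of the rung is the standard one. Its conformal eigenvalues are $c\,g_{\rm even}(h)$ and $\frac c3g_{\rm odd}(h)$, with the functions given in [1, 11].

With $u=h-\frac12$, the dimensions therefore solve
$$
2u\tan\frac{\pi u}2=c\quad(X^T=-X)\,,\qquad-2u\cot\frac{\pi u}2=c\quad(X^T=X)\,. \tag{9}
$$
The identity has $c=3$, which gives $h=2$. A symmetry generator has $c=1$ by invariance of $J$, which gives $h=1$.

Equations (9) say that $u^2$ is an eigenvalue of $-\partial^2$ on $[-\frac\pi2,\frac\pi2]$ with boundary condition $2\partial_{\rm out}f+cf=0$. This operator is self-adjoint, so a complex dimension must have $u=is$. The equations then read $-2s\tanh(\pi s/2)=c$ and $-2s\coth(\pi s/2)=c$. The first has a solution $s\neq0$ exactly when $c<0$, and the second exactly when $c<-4/\pi$.

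Every eigenvalue of $k$ occurs for some antisymmetric $X$, because $\theta$ can be given either parity. Consequently, **a model is stable if and only if $k\ge0$.** Explicitly, the conditions are
$$
\langle Y,Y\rangle_t\ge0\ \text{ on }\ \mathrm{span}_{\mathbb R}\{1,z\}\,,\qquad\langle Y,Y\rangle_t\le0\ \text{ on }\ \mathrm{span}_{\mathbb R}\{\sigma^i,z\sigma^i\}\,. \tag{10}
$$

## 4 Classification of the stable models

### 4.1 Symmetric and antisymmetric sectors

Since $t$ is totally symmetric, its first two pseudo-spins are in a triplet. Thus $\sum_i\langle\sigma^i,\sigma^i\rangle_t=1$. The three antisymmetric singlet channels have eigenvalues summing to $-3$, so one of them has $c\le-1$. No model in these two sectors is stable.

For the Hamiltonian of [1],
$$
\langle\sigma^3,\sigma^3\rangle_t=-\tfrac13\,,\qquad\langle\sigma^1,\sigma^1\rangle_t=\langle\sigma^2,\sigma^2\rangle_t=\tfrac23\,.
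$$
The neutral channel has $c=1$, which reproduces the spectrum of [1]. The channels of $\Delta$ and $\Delta^\dagger$ have $c=-2$, so that
$$
h_\Delta=\tfrac12\pm is\,,\qquad s\tanh\frac{\pi s}2=1\,,\qquad s\approx1.07\,. \tag{11}
$$

The operator $\Delta$ is a singlet, so gauging $\mathrm{Sp}(N)$ does not remove it. In a real representation the analogous operator vanishes identically. This is why the instability is absent from the $\mathrm O(N)^3\times\mathrm U(1)$ model of [11].

### 4.2 Mixed sector

The conditions (10) are invariant under $\mathrm{SU}(2)$, so we may rotate the triplet part of $t$ to be neutral. Then $t$ is the sum of the neutral vector (4) and a charged vector of pseudo-spin 2. Let $q_1$ and $q_2$ be the squared norms of its components with third pseudo-spin component $\pm1$ and $\pm2$.

With subscripts on operators indicating the slot, define
$$
\mathsf a=\tfrac18\langle t|z_1z_2|t\rangle\,,\qquad\mathsf b=\tfrac18\langle t|z_1z_2\sigma^3_1\sigma^3_2|t\rangle\,,\qquad f_{jl}=\tfrac12\langle t|z_1^jz_2^l\sigma_1^+\sigma_2^-|t\rangle\,,
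$$
for $j,l\in\{0,1\}$. Stability implies
$$
\mathsf a\ge0\,,\qquad\mathsf b\le0\,,\qquad(f_{jl})\le0\ \text{ as a Hermitian matrix}. \tag{12}
$$
For the last condition, apply (10) to the Hermitian and anti-Hermitian parts of $(\mu_0+\mu_1z)\sigma^+$ and add the results.

Appendix C evaluates these quantities:
$$
\begin{aligned}
\mathsf a&=\alpha x-\alpha y+y^2+2xy+3\gamma^2+\nu^2+\tfrac1{12}(q_1+q_2)\,,\\
\mathsf b&=\alpha x+\alpha y+y^2-2xy+\gamma^2+3\nu^2+\tfrac1{12}q_2\,,\\
f_{00}&=-\alpha^2-4\gamma^2+2y^2+4xy+\tfrac18q_1\,,\\
f_{11}&=-2\alpha y+2x^2+2y^2+2\gamma^2-6\nu^2+\tfrac1{12}q_1\,,\\
f_{10}&=2\gamma(2\alpha-x-2y)-2i\nu(2\alpha+x)\,.
\end{aligned} \tag{13}
$$
They satisfy two identities:
$$
\mathsf b+f_{11}-\mathsf a=2(x-y)^2-4\nu^2\,, \tag{14}
$$
$$
\big[(2\alpha+x)^2+f_{00}\big]+2\mathsf b+f_{11}=3(\alpha+x)^2+6y^2+\tfrac5{24}q_1+\tfrac16q_2\,. \tag{15}
$$

Suppose first that a stable model has $\nu\ne0$. By (12) and (14), $0\le-f_{11}\le4\nu^2$. We also have
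$$
f_{00}f_{11}\ge|f_{10}|^2\ge4\nu^2(2\alpha+x)^2\,.
$$
Together these give $-f_{00}\ge(2\alpha+x)^2$.

The three terms on the left of (15) are now non-positive, while the right side is non-negative. All of them must vanish, so $\mathsf b=f_{11}=0$, $x=-\alpha$ and $y=0$. The equality $f_{11}=0$ forces $f_{10}=0$, hence $2\alpha+x=0$ and $\alpha=x=0$. But then $\mathsf b\ge3\nu^2>0$, a contradiction.

Therefore $\nu=0$. Equations (12) and (14) now give $x=y$ and $\mathsf a=0$, that is,
$$
3x^2+3\gamma^2+\tfrac1{12}(q_1+q_2)=0\,.
$$
Only $\alpha$ can be nonzero, so $t\propto t_*$.

Conversely, in $t_*$ the four signs $\pm$ are equal. Flipping one or two of them gives an orthogonal vector, so $\langle Y',Y\rangle_{t_*}=0$ whenever an argument contains $z$. The total pseudo-spin of $t_*$ vanishes, so $\langle\sigma^i,\sigma^j\rangle_{t_*}=-\frac13\delta^{ij}$. The eigenvalues of $k$ are thus $1$, $\frac13$ and $0$, and $H_*$ is stable. This completes the classification.

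### 4.3 Summary

The interacting channels of $H_*$ are listed below, with the lowest root $h>\frac12$ of (9). All other channels have $c=0$ and the free dimensions $\frac12+\mathbb N$.

| $\mathrm{Sp}(N)$ representation | Pseudo-spin | Parity in time | $c$ | Lowest $h$ |
|---|---|---|---|---|
| singlet | 0 | odd | 3 | 2 |
| singlet | 1 | even | 1 | 1 |
| adjoint | 0 | even | 1 | 1 |
| adjoint | 1 | odd | 1/3 | ≈ 1.60 |
| antisymmetric traceless | 0 | odd | 1 | ≈ 1.74 |
| antisymmetric traceless | 1 | even | 1/3 | ≈ 0.81 |

For a neutral mixed model, the singlet pair channel has $c=-12f_{00}/\|t\|^2$. In the family (5) this is
$$
c=\frac{5(2g_1-g_2)^2-24(g_1+g_2)^2}{32g_1^2+4g_1g_2+17g_2^2}\,.
$$
For instance, $c=-\frac18$ at $g_2=0$. Where this expression is non-negative, the instability of (5) lies in a non-singlet channel.

## 5 Finite temperature

We now work with the full equation (6), without the conformal approximation.

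### 5.1 Static susceptibilities

Let $T=1/\beta$ and $\omega_m=(2m+1)\pi T$. Write $G_m=\int_0^\beta G(\tau)\sin(\omega_m\tau)\,d\tau$, and define $\Sigma_m$ likewise. Equation (6) becomes $G_m(\omega_m+\Sigma_m)=1$.

By [16, Lemma 2.4], this equation has a unique solution of the form
$$
G(\tau)=\int_0^\infty d\mu(v)\,\frac{\cosh v(\beta/2-\tau)}{2\cosh(\beta v/2)} \tag{16}
$$
with $\mu$ a probability measure. The same lemma shows that $G(\beta\,\cdot)$ is continuous in $\beta$ for the uniform norm. Powers of $G$ have the form (16) as well, with positive measures. In particular, the bosonic Fourier coefficients $\Pi$ of $G^2$ satisfy $0\le\Pi\le\Pi(0)$.

Take a Hermitian antisymmetric $X$ of bounded norm, with $\overline{\mathrm{tr}}\,X^2=1$, that is an eigenvector of the limiting $K$ with eigenvalue $c$. Add a static source for $O_X=\frac12X_{AB}\chi_A\chi_B$. Linearizing $G^{-1}$ gives the susceptibility per Majorana fermion,
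$$
\Xi=\frac T2\,\big\langle\hat G,(1+cL)^{-1}\hat G\big\rangle\,,\qquad L_{ml}=\mathcal J^2T\,\hat G_m\,\Pi(\omega_m-\omega_l)\,\hat G_l\,, \tag{17}
$$
where $\hat G_m=|G_m|$. The operator $L$ on $\ell^2(\mathbb Z)$ is compact, and it is positive semidefinite because $G^2\ge0$.

For $c\ge0$, it follows that $1+cL$ is invertible and $\Xi\le\frac12\Pi(0)\le\beta/8$. All static susceptibilities of $H_*$ are therefore finite at every temperature.

For $c<0$, we need the top eigenvalue $\kappa(\beta)$ of $L$. It is continuous in $\beta$. From $G\le\frac12$ and $\hat G_m\le1/|\omega_m|$ we get $\kappa\le(\beta\mathcal J/2\pi)^2$. We now show that $\kappa$ is unbounded.

Let $F$ be of the form (16) with any positive measure. Then $\omega_mF_m=\int d\mu\,(1+v^2/\omega_m^2)^{-1}$. For $\tau\le\beta/2$, the kernel in (16) is at most $e^{-v\tau}\le(1+v^2\tau^2)^{-1}$. Hence $F(\tau)\le\omega_mF_m$ whenever $\omega_m\ge1/\tau$.

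There is always a frequency with $1/\tau\le\omega_m\le3/\tau$. Applying the inequality to $G$ and to $\Sigma$ at this frequency gives
$$
\mathcal J^2G(\tau)^4\le\omega_m^2G_m\Sigma_m\le\omega_m^2\le9/\tau^2\,.
$$
With $C$ denoting absolute constants, we deduce for $m\ge0$ that
$$
\Sigma_m\le C\mathcal J^{1/2}\int_0^\infty\tau^{-3/2}\min(1,\omega_m\tau)\,d\tau\le C\sqrt{\mathcal J\omega_m}\,.
$$
Thus $G_m^2\ge1/(C\mathcal J\omega_m)$ for $0<\omega_m\le\mathcal J$. Parseval's identity $\Pi(0)=T\sum_mG_m^2$ then yields, for $\beta\mathcal J\ge\pi$,
$$
\kappa\ge L_{00}=\mathcal J^2TG_0^2\,\Pi(0)\ge\frac1C\log\frac{\beta\mathcal J}\pi\,. \tag{18}
$$

So there is a first $\beta_c\in(0,\infty)$ at which $|c|\kappa=1$. Since $L$ has non-negative entries, it has a non-negative unit top eigenvector $\phi$. This vector obeys $\kappa=\langle\phi,L\phi\rangle\le\mathcal J^2T\,\Pi(0)\langle\hat G,\phi\rangle^2$. For $\beta<\beta_c$ we obtain
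$$
\Xi\ge\frac{\kappa}{2\mathcal J^2\,\Pi(0)\,(1-|c|\kappa)}\,, \tag{19}
$$
which diverges as $\beta\uparrow\beta_c$.

Every unstable model has such a channel. One takes $X\propto\iota(\theta\otimes Y)$, where $Y$ is an eigenvector of $k$ with negative eigenvalue, and $\theta$ is a traceless diagonal matrix of the opposite parity, with entries $\pm1$ except for at most two zeros. In the $S$ and $A$ models of [1] one may take $O_X\propto\Delta+\Delta^\dagger$.

### 5.2 Zeros of the exact partition function

We first note that $\Xi/\beta$ is analytic on $[0,\beta_c)$. Rescale time to $[0,1]$ and write (6) as
$$
G=\tfrac12+2\sum_{m\ge0}\Big(\frac1{\omega_m+\Sigma_m[G]}-\frac1{\omega_m}\Big)\sin\omega_m\tau\,.
$$
Near the solution, this equation is analytic in $\beta\mathcal J$ and in the continuous function $G(\tau)=G(1-\tau)$. Its linearization is the identity plus a compact operator, and it is injective because $1+3L$ is. The implicit function theorem and the continuity of the solution show that $G$ is analytic in $\beta$. The claim follows from (17).

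For an unstable model and $X$ as above, consider
$$
\mathcal Z_N(\beta,\eta)=\mathrm{Tr}\,e^{-\beta H+\eta O_X}\,.
$$
We claim that **as $N\to\infty$, complex zeros of $\mathcal Z_N$ accumulate at a point $(\beta_*,0)$ with $0\le\beta_*\le\beta_c$.**

If not, there is a bounded convex neighborhood of this segment in $\mathbb C^2$ that is free of zeros for all large $N$. Appendix D gives $\|H\|=O(n)$, and clearly $\|O_X\|=O(n)$. The analytic functions $f_N=\frac1{2n}\log\mathcal Z_N$ therefore have real parts bounded above, and they equal $\frac12\log2$ at the origin. They form a normal family, so a subsequence converges to an analytic function $f$.

By section 3, the Taylor coefficients of $\partial_\eta^2f(\beta,0)$ at $\beta=0$ are those of $\Xi/\beta$. The two functions then agree on $[0,\beta_c)$. The first is bounded near $\beta_c$ and the second is not, by (19). This contradiction proves the claim.

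## 6 Conclusion

The pseudoreality of rank-3 symplectic tensors allows a singlet pair operator, which destabilizes the conformal solution of the symmetric and antisymmetric models. An SYK-like model with one irreducible tensor and no complex dimension does exist, and it is unique among rank-3 tetrahedral $\mathrm{Sp}(N)$ Hamiltonians: it is the cyclic model (1).

Several questions remain open. Equation (11) coincides with the one found in [11] at their coupling $\alpha=-\frac13$, in a range where numerical solutions show a gapped phase with broken symmetry. We expect a gapped paired phase in the $S$ and $A$ models, but have not constructed it. The argument of section 5.2 does not locate $\beta_*$, and does not exclude $\beta_*=0$.

For $H_*$, we have proved linear stability at leading order in $N$. This does not rule out a first-order transition, effects of $1/N$ corrections in the channels with $c=0$, or non-perturbative failures such as the bosonic one in [17].

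## A Bounds on Feynman amplitudes

View $J$ as a linear map from $j$ of its legs to the other $4-j$. Each $\epsilon$ joining two legs on the same side contributes $\sqrt D$ to the norm, and the others contribute 1. The norm is therefore
$$
O(\sqrt n)\ \ (j=0,4)\,,\qquad O(1)\ \ (j=1,3)\,,\qquad O(N^{-1/2})\ \ (j=2)\,.
$$

Order the vertices of a graph and direct each line forward. The contraction becomes a composition of linear maps, and it is bounded by the product of their norms.

We use the following fact [18]. If a connected graph has no loop and no cut vertex, and $st$ is one of its lines, there is an order from $s$ to $t$ in which every other vertex has an earlier and a later neighbor. We call such an order *admissible*. Note also that every edge cut in a 4-regular graph is even.

**Graphs without loops or cut vertices.** Here we allow arbitrary bounded matrices on all lines. Cut a line $st$ and use an admissible order. The resulting two-point matrix has norm $O(1)$, so the amplitude is $O(n)$.

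Now let the graph be non-melonic. If it has a two-line cut, close up the two sides. This gives two smaller graphs of the same class. They are not both melonic, since gluing two melonic graphs gives a melonic one. We keep a non-melonic side, replace the other by its bounded two-point matrix, and conclude by induction.

If there is no two-line cut, the graph has at least three vertices and no triple line. It suffices to find an admissible order in which some vertex has $j=2$.

- Suppose there is a double line $uv$. Merging $u$ and $v$ gives a 4-regular graph without two-line cuts, hence without loops or cut vertices. Take an admissible order starting at the merged vertex, and list $u$ and then $v$ first. The vertex $v$ has $j=2$.
- Suppose the graph is simple. In an admissible order, let $v$ be the first vertex with $j\ge2$. The earlier vertices form a tree. If $j=4$, then $v$ is last and a leaf of this tree has a multiple line to $v$, which is impossible. If $j=3$, move $v$ just before its third earlier neighbor. Both then have $j=2$, and the order remains admissible.

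In both cases the amplitude is $O(nN^{-1/2})$.

**Graphs with a loop or cut vertex.** These are never melonic. We allow bounded invariant matrices on all lines, in addition to the two insertions. Count each loop as a block. The blocks then form a tree, and each vertex joining two blocks has two half-lines in each.

Suppose a leaf block contains no insertion. Opened at its attaching vertex, it is an invariant matrix $Q$ of norm $O(1)$, by the previous case. The matrix $J_{ABCD}Q_{CD}$ is invariant and has Frobenius norm $O(\sqrt{n/N})$. By Schur's lemma, its operator norm is $O(N^{-1/2})$. We absorb it in a line and conclude by induction.

Otherwise the blocks form a chain, with one insertion in each end block. Treat the insertions as two-valent vertices $s$ and $t$, of norm $O(\sqrt n)$. Adding an auxiliary line $st$ removes all cut vertices, so an admissible order exists. In this order each vertex joining two blocks has $j=2$. The amplitude is again $O(nN^{-1/2})$.

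## B Computation of the rung operator

Extend $X$ and $X'$ by zero to unconstrained tensors. In the numerator of (7), expand the projectors in slots 3 and 4 using (2).

Apart from its coefficient, each term is bounded by $C\,D^{-3+\ell+m/2}\|X\|_2\|X'\|_2$. Here $\|\cdot\|_2$ is the Frobenius norm, $\ell$ counts closed strands, and $m$ counts strands that return to the matrix they started from.

A closed strand must use the edge 34 at both vertices, so $\ell\le1$. The edge 12 joins two indices of $X$ directly to $X'$, so $m\le4$. Among the permutation terms, $\ell=1$ requires both permutations to fix the color 0, and $m=4$ then requires both to be trivial. The remaining terms of (2) carry an extra factor $O(1/N)$. Hence
$$
\langle J|X'\otimes X\otimes1\otimes1|J\rangle=\frac1{36D^2}\langle\epsilon\otimes t|\,\mathrm{tr}_{12}X'\otimes\mathrm{tr}_{12}X\,|\epsilon\otimes t\rangle+O\Big(\frac{\|X\|_2\|X'\|_2}N\Big), \tag{20}
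$$
where $\mathrm{tr}_{12}$ is the partial trace over the colors 1 and 2.

This partial trace takes values in $\mathrm{End}\,E\otimes\mathcal Y$ and is the adjoint of $\iota$. So the leading term vanishes on the orthogonal complement of the image of $\iota$.

For $Y\in\mathrm{End}\,\mathbb C^2$, equation (2) gives $\mathrm{tr}_{12}\,\iota(1\otimes Y)\simeq\frac{D^2}6\,1\otimes Y$. In the representation $M$ we also have $\iota(1\otimes zY)=0$, because the three reflections sum to zero on $W$. Inserting this in (20) gives $\langle J|J\rangle\simeq D^3\|t\|^2/6^4$, and with it the value of $\mathcal J^2$ and the singlet formula.

For traceless $\theta,\theta'$, expand both projectors in the scalar product of $X'=\iota(\theta'\otimes Y')$ and $X=\iota(\theta\otimes Y)$. A nonzero term has $\theta$ and $\theta'$ on the same strand. There are at most two other closed strands. At leading order, the two permutations must be mutually inverse and fix the color 0, which leaves two terms. Therefore
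$$
\mathrm{tr}_{12}X\simeq\frac{D^2}{18}\,\theta\otimes Y\,,\qquad\overline{\mathrm{tr}}(X'^TX)\simeq\tfrac13\,\overline{\mathrm{tr}}(\theta'^T\theta)\,\overline{\mathrm{tr}}(Y'^TY)\,.
$$
Equations (7) and (20) now give
$$
\overline{\mathrm{tr}}\big(X'^TK(X)\big)\simeq\tfrac13\,\overline{\mathrm{tr}}(\theta'^T\theta)\,\langle Y',Y\rangle_t\,.
$$
Comparing the last two formulas proves the action stated in section 3.2. All errors are of relative order $1/N$ in Frobenius norm.

## C Matrix elements in the mixed representation

The operators in section 4.2 conserve the charge, so different charge components contribute separately.

For the neutral part, set $d_p=\langle w_{1,p+2}|z_1z_2|w_{1,p+2}\rangle$. Reality and invariance under $\rho(12)$ and $\rho(34)$ give
$$
\mathsf a=\tfrac14(d_0+2d_1)\,,\qquad\mathsf b=\tfrac14(d_0-2d_1)\,,\qquad f_{jl}=\langle w_{13}|z_1^jz_2^l|w_{23}\rangle\,,
$$
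where $w_{23}=\alpha\Omega_2+\gamma B_2-i\nu C_2+R_2$.

The operator $z_1z_2$ makes the exchanges $\Omega_0\leftrightarrow U_0$, $U_1\leftrightarrow U_2$, $|1\rangle\leftrightarrow|2\rangle$ and $|3\rangle\leftrightarrow|\bar4\rangle$, together with their conjugates. Its nonzero matrix elements between vectors with labels $(p,p')$ are:

| $(p,p')$ | $\Omega R$ and $R\Omega$ | $RR$ | $BB$ | $CC$ |
|---|---|---|---|---|
| $(0,0)$ | $2x$ | $4y^2$ | 8 | 8 |
| $(1,1)$ | $-y$ | $4xy$ | 2 | $-2$ |
| $(1,2)$ | $-y$ | $2x^2+2y^2$ | 2 | 6 |

For the labels $(1,2)$, the identity has nonzero elements
$$
\Omega\Omega=-1\,,\qquad BB=-4\,,\qquad RR=2y^2+4xy\,.
$$
For the same labels, and in either order, $z_1$ has nonzero elements
$$
\Omega B=\Omega C=2\,,\qquad RB=-x-2y\,,\qquad RC=x\,.
$$
These give the neutral terms of (13).

For the charged part, $\langle e|z_1z_2|e\rangle=\frac23$ and $\langle e|z_1|e\rangle=0$. In pseudo-spin 2, the expectation values of $(\sigma_1^3\sigma_2^3,\ \sigma_1^+\sigma_2^-)$ are $(0,\frac14)$ for the components $\pm1$, and $(1,0)$ for the components $\pm2$. These give the terms in $q_1$ and $q_2$.

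## D Bound on the energy

We adapt the Casimir argument of [19]. Let $\tilde H$ be the Hamiltonian (3) for unconstrained tensors, with coupling $\tilde J$ equal to the antisymmetrization of $D^{-3/2}\mathcal E\otimes t$. Then $H$ is the normalized partial trace of $\tilde H$ over the additional fermions, so $\|H\|\le\|\tilde H\|$.

Set $h_A=[\tilde H,\chi_A]$ and write $|O|^2=O^\dagger O$. Two distinct cubic Majorana monomials anticommute unless they share exactly one index. It follows that $\frac12\sum_B|\{h_A,\chi_B\}|^2-|h_A|^2$ is a non-negative constant. Applying the Cauchy–Schwarz inequality to $4\tilde H=-\sum_A\chi_Ah_A$ gives
$$
\|\tilde H\|^2\le Cn\,\Big\|\sum_{A,B}|\tilde J_{ABCD}\chi_C\chi_D|^2\Big\|\,.
$$

In each of the finitely many terms of $\tilde J$, one $\epsilon$ joins $A$ to $B$ and another joins $C$ to $D$. Let $a$ be the index on the latter strand, and let $I$ collect the remaining indices of a fermion, which take $O(D^2)$ values. The norm on the right is then at most $CD^{-2}\|\sum_{I,I'}|\mathcal R_{II'}|^2\|$, where
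$$
\mathcal R_{II'}=\sum_a[\chi^\dagger_{aI},\chi_{aI'}]\,,\qquad\mathcal R'_{aa'}=\sum_I[\chi^\dagger_{aI},\chi_{a'I}]\,.
$$

Consider the sum $\sum|\mathcal R_{II'}|^2+\sum|\mathcal R'_{aa'}|^2$. Its quartic terms cancel, since they differ by the exchange of two fermions. Its quadratic term vanishes, since no antisymmetric matrix is invariant under both symplectic groups acting on $a$ and on $I$. The sum is therefore a constant, and its normalized trace shows that this constant is $O(D^5)$.

Both parts are non-negative, so each is $O(D^5)$. We conclude that $\|\tilde H\|^2=O(nD^3)=O(n^2)$.
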